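\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[The dichotomy for imperfect bonding interfaces]{A short proof of the gradient dichotomy for the conductivity problem with imperfect bonding interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Yang, and Zhu showed that the electric field between two nearly touching conductors with resistive interfaces may stay bounded or blow up, depending on the bonding parameter. Under a symmetry assumption they found the threshold and the optimal rate. We give a short proof of these results, and of the anisotropic gradient estimate behind them, under the same hypotheses. The sharp upper and lower bounds both come from one explicit family of barriers. The anisotropic estimate comes from an oscillation bound at the scale of the gap. We use only the maximum principle and classical elliptic estimates on domains of unit size.
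\end{abstract}

\maketitle

\section{Introduction and Main results}

In a high-contrast composite, the electric field can be very large in the gap between neighboring inclusions. A contact resistance on the interfaces changes this effect, and one would like to know for which values of the resistance the field remains bounded as the gap closes.

The model is as follows. Let $n\ge2$, and let $D_1,D_2$ be relatively strictly convex inclusions at distance $\varepsilon$ from each other in a bounded domain $\Omega\subset\bR^n$. Put $\widetilde\Omega=\Omega\setminus\overline{D_1\cup D_2}$. For perfect conductors with imperfect interfaces of low conductivity type, the potential solves
\begin{equation}\label{global}
\begin{cases}
\Delta u=0&\text{in }\widetilde\Omega,\\
u+\gamma\partial_\nu u=U_j&\text{on }\partial D_j,\ j=1,2,\\
\int_{\partial D_j}\partial_\nu u=0&j=1,2,\\
u=\varphi&\text{on }\partial\Omega.
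\end{cases}
\end{equation}
Here $\gamma>0$ is the bonding parameter, $\nu$ is the unit normal pointing out of $\widetilde\Omega$, and the constants $U_j$ are part of the unknown.

The limiting cases $\gamma=0$ and $\gamma=\infty$ are the perfect and the insulated conductivity problems. In both the gradient may blow up as $\varepsilon\to0$; see \cite{AKL,BLY1,BLY2,DLY} and the survey \cite{DY}. For $0<\gamma<\infty$, Fukushima, Ji, Kang, and Li \cite{FJKL} proved boundedness for two equal disks in a field parallel to the line of centers. Dong, Yang, and Zhu \cite{DYZ} then discovered that the gradient is bounded for small $\gamma$ but can blow up for large $\gamma$, and they located the transition for odd solutions. Later work treats the limit $\gamma\to0$ \cite{DLZ}, inclusions of finite conductivity \cite{DYZ2}, and solutions that are not odd \cite{DYZ2,DYZ3}.

The proof in \cite{DYZ} has two parts. The first is an anisotropic gradient estimate. It uses a mollified flattening map that preserves normals, an auxiliary function for the boundary data, and an exponential substitution. The second is a study of the vertical average of $u$. It uses spherical harmonics, a weighted Moser iteration, an iteration over dyadic scales, a bootstrap on the exponent, and a separate ODE analysis for the lower bound. The papers \cite{DYZ2,DYZ3} build on the same scheme.

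We reprove all four theorems of \cite{DYZ} without these devices, using two observations.
\begin{enumerate}
\item[1.] \underline{An oscillation bound suffices}. After the obvious flattening and a reflection, the coefficients have jumps, but the jumps are no larger than the thickness of the slab. They therefore do not affect the oscillation of the solution at that scale, and below that scale the classical estimate applies.
\item[2.] \underline{The barriers are explicit}. The functions $x_1(\varepsilon+|x'|^2)^{(a-1)/2}$, corrected by a quadratic polynomial in $x_n$, give sharp supersolutions and subsolutions in the gap itself. All dimensions and all values of $\gamma$, including the critical one, are treated together.
\end{enumerate}

Write $x=(x',x_n)$. Near the closest points, $\partial D_1$ and $\partial D_2$ are the graphs
\[
\Gamma_\pm=\{x_n=\pm\varepsilon/2+f_\pm(x'),\ |x'|<R_0\}.
\]
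We assume throughout that
\begin{equation}\label{geom}
f_\pm(0')=0,\quad \nabla f_\pm(0')=0,\quad f_+-f_-\ge c_1|x'|^2,\quad \|f_\pm\|_{C^{1,1}}\le c_2,
\end{equation}
where $c_1,c_2>0$. Let $\Omega_{R_0}$ be the region between the graphs, and set
\[
\Omega_{x_0,r}=\{x\in\Omega_{R_0}:|x'-x_0'|<r\},\qquad \Omega_r=\Omega_{0,r},\qquad \rho=\rho(x)=\varepsilon+|x'|^2.
\]
The upper bounds concern weak solutions $u\in H^1(\Omega_{R_0})$ of
\begin{equation}\label{local}
\begin{cases}
\Delta u=0&\text{in }\Omega_{R_0},\\
u+\gamma\partial_\nu u=U_1&\text{on }\Gamma_+,\\
u+\gamma\partial_\nu u=U_2&\text{on }\Gamma_-,
\end{cases}
\end{equation}
with arbitrary constants $U_1,U_2$. We begin with the anisotropic estimate \cite[Theorem 1.1]{DYZ}.

\begin{theorem}\label{thmA}
Assume \eqref{geom}, $\gamma>0$, and $0<\varepsilon<R_0/4$, and let $u$ solve \eqref{local}. For $x_0\in\Omega_{R_0/2}$ and $r=\frac14\rho(x_0)^{1/2}$,
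\[
|\nabla u(x_0)|\le \frac Cr\bigg(\fint_{\Omega_{x_0,r}}\Big|u-\frac{U_1+U_2}2\Big|^2\bigg)^{1/2}+C|U_1-U_2|,
\]
where $C=C(n,\gamma,R_0,c_1,c_2)$.
\end{theorem}

For small $\gamma$ the field is bounded without any symmetry \cite[Theorem 1.3]{DYZ}.

\begin{theorem}\label{thmB}
In the setting of Theorem \ref{thmA}, let $\beta\ge0$. There is $\gamma_0=\gamma_0(n,R_0,c_1,c_2,\beta)>0$ such that, if $\gamma<\gamma_0$, then
\[
|\nabla u|\le C\rho^{\beta/2}\Big\|u-\frac{U_1+U_2}2\Big\|_{L^\infty(\Omega_{R_0})}+C|U_1-U_2|\quad\text{in }\Omega_{R_0/2},
\]
where $C=C(n,\gamma,R_0,c_1,c_2,\beta)$.
\end{theorem}

For the dichotomy, suppose in addition that for some $\sigma\in(0,1)$ and $\mu>0$,
\begin{equation}\label{umbilic}
f_\pm\in C^{2,\sigma},\qquad f_+(x')-f_-(x')=\mu|x'|^2+O(|x'|^{2+\sigma}).
\end{equation}
Let $\alpha$ be the positive root of
\begin{equation}\label{alpha}
\alpha^2+(n-1)\alpha=n-2+\frac{2}{\mu\gamma}.
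\end{equation}
Thus $\alpha<1$ exactly when $\gamma>1/\mu$. The next two theorems contain the main result of \cite{DYZ}, namely Theorems 1.4 and 1.5 there.

\begin{theorem}\label{thmC}
Assume \eqref{geom}, \eqref{umbilic}, $\gamma>0$, and $0<\varepsilon<R_0/4$. Let $u$ solve \eqref{local} with $U_1=U_2=0$. Suppose that $f_\pm$ are even and $u$ is odd in $x_j$ for some $j\le n-1$. Then
\begin{equation}\label{upper}
|\nabla u(x)|\le C\|u\|_{L^\infty(\Omega_{R_0})}(\varepsilon+|x'|^2)^{\frac{\alpha-1}2}\quad\text{in }\Omega_{R_0/2},
\end{equation}
where $C$ depends only on $n,\gamma,\mu,\sigma,R_0,c_1$, and $\|f_\pm\|_{C^{2,\sigma}}$. In particular, $\nabla u$ is bounded uniformly in $\varepsilon$ when $\gamma\le1/\mu$.
\end{theorem}

\begin{theorem}\label{thmD}
Let $\mu>0$, $\gamma>1/\mu$, and $0<\varepsilon<1/(4\mu)$. Let $\Omega=B_{5/\mu}$, let $D_1,D_2$ be the balls of radius $1/\mu$ with centers $\pm(0',1/\mu+\varepsilon/2)$, and let $u$ solve \eqref{global} with $\varphi=x_1$. Then $U_1=U_2=0$, and for every $c>0$,
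\[
\|\nabla u\|_{L^\infty(\Omega_{c\sqrt\varepsilon})}\ge\partial_1u(0)\ge\frac1C\,\varepsilon^{\frac{\alpha-1}2},\qquad C=C(n,\gamma,\mu).
\]
\end{theorem}

\begin{remark}
These statements are slightly stronger than those in \cite{DYZ}: estimate \eqref{upper} gives decay when $\gamma<1/\mu$, and the lower bound holds at the origin. Condition \eqref{geom} is a standing assumption there too. When $f_+-f_-$ is convex, $c_1$ can be chosen in terms of the other parameters in Theorem \ref{thmC}.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The exponent $\alpha$, the operator $L$ of Section \ref{sec:barrier}, the subtraction of a linear function of $x_n$, and the subsolution $x_1$ come from \cite{DYZ}, where $L$ is derived by the averaging method of \cite{DLY}. Flattening followed by periodic reflection goes back to Bao, Li, and Yin \cite{BLY2}. Jumps created by reflection are put into a divergence term in \cite{DYZ2}, and are then handled by estimates for laminates. Treating large and small scales separately is familiar from homogenization \cite{AL}.

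Maximum principle arguments for the insulated problem were given by Weinkove \cite{W} and later in \cite{Chen,Ma}. Explicit barriers in the gap appear in \cite{DYZp}, and a power of $\varepsilon+|x'|^2$ is used as a comparison function for an averaged ODE in \cite[Lemma 3.2]{DYZ3}. Our corrector is a perturbed test function in the sense of Evans \cite{E}; see \cite{BBI} for thin domains. No result of these papers is used below.
\end{remark}

Section \ref{sec:prelim} lists the classical tools. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{sec:flat} and \ref{sec:small}. The barriers are built in Section \ref{sec:barrier} and applied to Theorems \ref{thmC} and \ref{thmD} in Sections \ref{sec:upper} and \ref{sec:lower}.

\section{Preliminary}\label{sec:prelim}

Constants $C$, and those implicit in $O(\cdot)$, depend only on the parameters of the statement being proved, and never on $\varepsilon$. Let $h=\varepsilon+f_+-f_-$ be the height of the gap. By \eqref{geom},
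\begin{equation}\label{sizes}
\rho/C\le h\le C\rho,\qquad |x_n|\le C\rho,\qquad |\nabla f_\pm|\le C|x'|\qquad\text{in }\overline{\Omega_{R_0}}.
\end{equation}
For $0<\delta\le\delta_0:=\min\{1,R_0^2/16\}$ we write
\[
\cN_\delta=\{x\in\Omega_{R_0}:\rho(x)<\delta\},\qquad \cN_\delta^+=\cN_\delta\cap\{x_1>0\}.
\]
These sets lie in $\Omega_{R_0/4}$, and they are empty if $\varepsilon\ge\delta$.

\begin{lemma}\label{comparison}
Let $D$ be a bounded open set and $\Gamma$ a relatively open $C^1$ portion of $\partial D$. Let $w\in C^2(D)\cap C(\overline D)$ be $C^1$ up to $\Gamma$. If $\Delta w\ge0$ in $D$, $w+\gamma\partial_\nu w\le0$ on $\Gamma$, and $w\le0$ on $\partial D\setminus\Gamma$, then $w\le0$ in $D$.
\end{lemma}

\begin{proof}
A positive maximum would be attained at a point of $\Gamma$. There $\partial_\nu w\ge0$, so $w+\gamma\partial_\nu w>0$, a contradiction.
\end{proof}

We quote three classical estimates. The first is the local Schauder estimate for the Robin problem \cite[Chapters 4 and 5]{Lie}.
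\begin{enumerate}
\item[(E1)] Let $D=\{|y'|<1,\ \phi_-(y')<y_n<\phi_+(y')\}$, where $\|\phi_\pm\|_{C^{1,1}}\le\Lambda$ and $\phi_+-\phi_-\ge1/\Lambda$. Let $w\in H^1(D)$ be harmonic, with $\partial_\nu w+\kappa w=\psi$ on the two graphs, where $\kappa\in[0,\Lambda]$ is a constant and $\psi$ is Lipschitz. Then $w$ is $C^1$ up to the graphs, and
\[
\|\nabla w\|_{L^\infty(D\cap\{|y'|<1/2\})}\le C(n,\Lambda)\big(\|w\|_{L^2(D)}+\|\psi\|_{C^{0,1}}\big).
\]
\end{enumerate}
The other two are the $W^{1,p}$ estimate \cite{DiF} and the interior $W^{2,p}$ estimate \cite[Chapters 8 and 9]{GT}, combined with the Sobolev embedding. In both, $A_0$ is a symmetric matrix field with
\begin{equation}\label{A0}
\Lambda^{-1}I\le A_0\le\Lambda I,\qquad |\nabla A_0|\le\Lambda\qquad\text{in }B_1\subset\bR^n.
\end{equation}
\begin{enumerate}
\item[(E2)] Let $B\subset B_1$ be a ball, $2\le q\le p<\infty$, and $1/q-1/p<1/n$. The solution $w\in H^1_0(B)$ of $\dv(A_0\nabla w)=\dv F+G$ satisfies
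\[
\|w\|_{W^{1,p}(B)}\le C(n,\Lambda,p,q,B)\big(\|F\|_{L^p(B)}+\|G\|_{L^q(B)}\big).
\]
\item[(E3)] If $w\in H^1(B_{1/2})$ solves $\dv(A_0\nabla w)=G$, then
\[
\|\nabla w\|_{L^\infty(B_{1/4})}\le C(n,\Lambda)\big(\|w\|_{L^{2n}(B_{1/2})}+\|G\|_{L^{2n}(B_{1/2})}\big).
\]
\end{enumerate}

Finally, we normalize the boundary data. Given a solution $u$ of \eqref{local}, put
\[
U=\frac{U_1-U_2}2,\qquad \tilde u=u-\frac{U_1+U_2}2-\frac U\gamma x_n.
\]
Then $\tilde u$ is harmonic, and $\tilde u+\gamma\partial_\nu\tilde u=\psi_\pm:=U(\pm1-\nu_n-x_n/\gamma)$ on $\Gamma_\pm$. We regard $\psi_\pm$ as functions of $x'$. Since $\nu_n=\pm(1+|\nabla f_\pm|^2)^{-1/2}$, \eqref{sizes} gives
\begin{equation}\label{psi}
|\psi_\pm|\le C|U|\rho,\qquad|\nabla\psi_\pm|\le C|U|.
\end{equation}

\section{An oscillation argument at the scale of the gap}\label{sec:flat}

The proof of Theorem \ref{thmA} rests on the fact that a divergence term of size $r$ does not spoil the Lipschitz estimate at scale $r$.

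\begin{lemma}\label{oscillation}
Assume \eqref{A0}, and let $k\ge0$. Let $v\in L^2(B_1)$ be a locally Lipschitz weak solution of
\begin{equation}\label{perturbed}
\dv(A_0\nabla v)=r\dv F+G,\qquad |F|+|G|\le\Lambda(|\nabla v|+|v|+k).
\end{equation}
There are $r_1\in(0,1/8]$ and $C$, depending only on $n$ and $\Lambda$, such that for $0<r\le r_1$,
\[
\sup_{B_{2r}}|v|+r^{-1}\osc_{B_{2r}}v\le CK,\qquad K:=\|v\|_{L^2(B_1)}+k.
\]
\end{lemma}

\begin{proof}
For small $r$, Caccioppoli's inequality gives $\|v\|_{H^1(B_{3/4})}\le CK$. For a cutoff function $\eta$ supported in a ball $B\subset B_{3/4}$,
\[
\dv(A_0\nabla(\eta v))=\dv(r\eta F+vA_0\nabla\eta)+\eta G+(A_0\nabla v-rF)\cdot\nabla\eta.
\]
If $q\ge 2$ and $1/p=1/q-1/(2n)>0$, then (E2) and the Sobolev embedding yield
\[
\|\eta\nabla v\|_{L^p}\le Cr\|\eta\nabla v\|_{L^p}+C\big(\|v\|_{W^{1,q}(B)}+k\big).
\]
The first term on the right is finite, and it is absorbed when $r$ is small. Applying this $n-1$ times on nested balls, starting from $q=2$, we get $\|v\|_{W^{1,2n}(B_{1/2})}\le CK$. Hence $|v|\le CK$ in $B_{1/2}$, and $F,G$ are bounded by $CK$ in $L^{2n}(B_{1/2})$.

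Let $w\in H^1_0(B_{1/2})$ solve $\dv(A_0\nabla w)=\dv F$. By (E2) and Morrey's inequality, $|w|\le CK$. Since $\dv(A_0\nabla(v-rw))=G$, (E3) gives $|\nabla(v-rw)|\le CK$ in $B_{1/4}$. So both $rw$ and $v-rw$ oscillate by at most $CrK$ in $B_{2r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The function $\rho^{1/2}$ is $1$-Lipschitz, so $3r<\rho^{1/2}<5r$ in $\Omega_{x_0,r}$. We shall prove that
\begin{equation}\label{tilde}
|\nabla\tilde u(x_0)|\le \frac{CK}r,\qquad K:=\bigg(\fint_{\Omega_{x_0,r}}\tilde u^2\bigg)^{1/2}+r^2|U|.
\end{equation}
This implies the theorem, because $|x_n|\le Cr^2$ in $\Omega_{x_0,r}$ and $r\le C$.

\smallskip
\textbf{Step 1: Reduction to an oscillation bound.}
Let $r_0\le\min\{1/8,R_0/2\}$ be the constant fixed in Step 3, and let $s=\min\{r,r_0\}^2$. Both the width and the height of $\Omega_{x_0,s}$ are comparable to $s$. Dilate this region by $1/s$ and apply (E1) to $\tilde u-c$, where $c$ is any constant. By \eqref{psi},
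\[
|\nabla\tilde u(x_0)|\le \frac Cs\bigg(\fint_{\Omega_{x_0,s}}|\tilde u-c|^2\bigg)^{1/2}+C|c|+Cr^2|U|.
\]
If $r>r_0$, the choice $c=0$ gives \eqref{tilde}. If $r\le r_0$, we take $c=\tilde u(x_0)$, and it remains to show that
\begin{equation}\label{goal}
\sup_{\Omega_{x_0,r^2}}|\tilde u|+r^{-1}\osc_{\Omega_{x_0,r^2}}\tilde u\le CK.
\end{equation}

\textbf{Step 2: Flattening.}
Map the slab $\Sigma=\{|y'|<1,\ 0<y_n<r\}$ onto $\Omega_{x_0,r}$ by
\[
x'=x_0'+ry',\qquad x_n=-\varepsilon/2+f_-(x')+t\,h(x'),\qquad t:=y_n/r,
\]
and set $v(y)=\tilde u(x)$. Put
\[
H=h/r^2,\qquad \xi=t\nabla f_++(1-t)\nabla f_-,\qquad J_\pm=\gamma^{-1}(1+|\nabla f_\pm|^2)^{1/2},
\]
all evaluated at $x'$. Then $dx=r^nH\,dy$, and the weak form of the problem for $\tilde u$, divided by $r^{n-2}$, is
\begin{equation}\label{weak}
\int_\Sigma A\nabla v\cdot\nabla\phi+r\int_{\{y_n=r\}}J_+(v-\psi_+)\phi+r\int_{\{y_n=0\}}J_-(v-\psi_-)\phi=0.
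\end{equation}
Here $\phi$ is any Lipschitz function vanishing near $\{|y'|=1\}$, and
\[
A=\begin{pmatrix}HI_{n-1}&-\xi\\-\xi^T&(1+|\xi|^2)/H\end{pmatrix}.
\]
Let $A_0=\operatorname{diag}(H,\dots,H,1/H)$, which depends only on $y'$. By \eqref{sizes}, $1/C\le H\le C$, $|\nabla_{y'}H|\le C$, and $|\xi|\le Cr$. Thus $A_0$ satisfies \eqref{A0}, and $|A-A_0|\le Cr$.

The two boundary terms in \eqref{weak} add up to $r\int_\Sigma\partial_n(E\phi)$, where
\[
E=tJ_+(v-\psi_+)-(1-t)J_-(v-\psi_-).
\]
Hence \eqref{weak} reads
\begin{equation}\label{weak2}
\int_\Sigma A_0\nabla v\cdot\nabla\phi=\int_\Sigma(rF\cdot\nabla\phi-G\phi),
\end{equation}
with $F=r^{-1}(A_0-A)\nabla v-Ee_n$ and $G=r\partial_nE$. Since $r\partial_nt=1$, \eqref{psi} gives
\[
|F|+|G|\le C(|\nabla v|+|v|+r^2|U|).
\]
The constants in this step do not depend on $r_0$.

\smallskip
\textbf{Step 3: Reflection.}
Extend $v,G,F_1,\dots,F_{n-1}$ evenly and $F_n$ oddly across $\{y_n=0\}$, and then $2r$-periodically in $y_n$. Because $A_0$ is diagonal and independent of $y_n$, identity \eqref{weak2} holds in each slab $\{|y'|<1,\ jr<y_n<(j+1)r\}$, $j\in\mathbb Z$. The test function need not vanish on the horizontal faces. Summing over $j$, we obtain \eqref{perturbed} in $B_1$ with $k=r^2|U|$.

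The extended function $v$ is locally Lipschitz by (E1), and
\[
\int_{B_1}v^2\le\frac Cr\int_\Sigma v^2\le C\fint_{\Omega_{x_0,r}}\tilde u^2.
\]
Take $r_0=\min\{r_1,R_0/2\}$, with $r_1$ from Lemma \ref{oscillation}. The region $\Omega_{x_0,r^2}$ corresponds to $\{|y'|<r,\ 0<y_n<r\}\subset B_{2r}$, so the lemma gives \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec:small}

Let $Q=\rho-bx_n^2$ with $b=n+5\beta$. By \eqref{sizes}, we can fix $\delta>0$, independent of $\gamma$, such that
\[
\rho/2\le Q\le\rho,\qquad|\nabla Q|^2=4|x'|^2+4b^2x_n^2\le10Q\qquad\text{in }\overline{\cN_\delta}.
\]
For $0<p\le1+\beta$ it follows that
\[
\Delta Q^p=pQ^{p-1}\big(2(n-1)-2b+(p-1)|\nabla Q|^2/Q\big)\le0\quad\text{in }\cN_\delta.
\]
On $\Gamma_\pm\cap\overline{\cN_\delta}$ we have $|\partial_\nu Q|\le2|x'||\nabla f_\pm|+2b|x_n|\le C_0Q$, with $C_0$ independent of $\gamma$. So if $\gamma<\gamma_0:=(2(1+\beta)C_0)^{-1}$, then $Q^p+\gamma\partial_\nu Q^p\ge Q^p/2$ there.

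Let $M=\|u-(U_1+U_2)/2\|_{L^\infty(\Omega_{R_0})}$, so that $|\tilde u|\le M+C|U|\rho$. By \eqref{psi} and Lemma \ref{comparison}, $|\tilde u|\le C(MQ^{(1+\beta)/2}+|U|Q)$ in $\cN_\delta$. Hence
\[
|\tilde u|\le C\big(M\rho^{(1+\beta)/2}+|U|\rho\big)\quad\text{in }\Omega_{R_0},
\]
since this is immediate where $\rho\ge\delta$. Inserting this bound into \eqref{tilde} proves the theorem. \qed

\section{A barrier construction}\label{sec:barrier}

From now on we assume \eqref{umbilic}, and that $f_\pm$ are even in $x_1$. We also take $\mu=1$. This is achieved by the dilation $x\mapsto\mu x$, which replaces $(\varepsilon,\gamma)$ by $(\mu\varepsilon,\mu\gamma)$ and does not change $\alpha$.

For functions of $x'$, define
\[
LV=\dv(\rho\nabla V)-\frac2\gamma V=\rho\Delta V+2x'\cdot\nabla V-\frac2\gamma V,
\]
and let
\[
V_a=x_1\rho^{(a-1)/2},\qquad a\in\bR.
\]
We have $\rho\nabla V_a=\rho^{(a+1)/2}e_1+(a-1)V_ax'$. Taking the divergence gives $LV_a=\lambda_aV_a$, where
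\[
\lambda_a=2-\frac2\gamma+(n+1)(a-1)+(a-1)^2\frac{|x'|^2}\rho.
\]
We need three properties of $\lambda_a$:
\begin{equation}\label{lambda}
\lambda_\alpha=-(\alpha-1)^2\frac\varepsilon\rho,\qquad \lambda_0\le-\frac2\gamma,\qquad \frac{\partial\lambda_a}{\partial a}\ge1\quad\text{for }a\ge0.
\end{equation}
The first is \eqref{alpha}. The other two follow from $n\ge2$ and $|x'|^2\le\rho$.

The next lemma extends $V_a$ across the gap in such a way that $LV_a$ controls both the Laplacian and the boundary condition.

\begin{lemma}\label{lift}
For each $a\ge0$ there is a smooth function $W_a(x)$, odd in $x_1$, such that
\begin{align}
W_a&=V_a+O(V_{a+2})&&\text{in }\overline{\cN_{\delta_0}^+},\label{W0}\\
3\rho\,\Delta W_a&=LV_a+O(V_{a+\sigma})&&\text{in }\overline{\cN_{\delta_0}^+},\label{W1}\\
-3(\partial_\nu W_a+W_a/\gamma)&=LV_a+O(V_{a+\sigma})&&\text{on }\Gamma_\pm\cap\overline{\cN_{\delta_0}^+}.\label{W2}
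\end{align}
The implicit constants may depend on $a$.
\end{lemma}

\begin{proof}
By \eqref{umbilic}, the quadratic Taylor polynomials of $f_\pm$ are $m(x')\pm|x'|^2/2$, where $m$ is a quadratic form that is even in $x_1$. Let $z=x_n-m(x')$ and $V=V_a$. Define
\[
W_a=V+z\,\nabla m\cdot\nabla V+z^2S,\qquad S=\frac1\rho\Big(x'\cdot\nabla V-\frac V\gamma-\frac13LV\Big).
\]

To estimate the errors, give weight $1$ to $x_1,\dots,x_{n-1}$ and weight $2$ to $z$ and $\rho$. We say that $P$ has weight $d$ if it is a linear combination, with bounded coefficients, of terms $(x')^\iota z^l\rho^\tau$ with $|\iota|+2l+2\tau=d$. Here $\iota$ is a multi-index, $l\ge0$ is an integer, and $\tau\in\bR$. For $i\le n-1$, the derivative $\partial_i$ lowers the weight by one. Since $|z|\le C\rho$, a function of weight $d$ is $O(\rho^{d/2})$. If it is also odd in $x_1$, we may take each of its terms to contain the factor $x_1$, so it is $O(V_d)$.

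Now $S$ and $W_a-V$ are odd in $x_1$, of weights $a-2$ and $a+2$. This gives \eqref{W0}. It also gives $\Delta_{x'}(W_a-V)=O(V_a)$, and therefore
\[
\rho\Delta W_a=\rho\Delta V+2\rho S+O(V_{a+2})=\tfrac13LV+O(V_{a+2}).
\]
This proves \eqref{W1}, as $\rho\le1$.

On $\Gamma_\pm$, Taylor's formula gives $\pm2z=\rho+O(\rho^{1+\sigma/2})$. The outward normal $N=\pm(-\nabla f_\pm,1)$ has length $1+O(\rho)$, and
\[
N=(-x'\mp\nabla m+\zeta,\ \pm1),\qquad|\zeta|\le C|x'|^{1+\sigma},\qquad|\zeta_1|\le Cx_1|x'|^\sigma.
\]
The last bound holds because $\zeta_1$ vanishes on $\{x_1=0\}$ and $|\partial_1\zeta_1|\le C|x'|^\sigma$. If $P$ is odd in $x_1$ and has weight $d$, then $\partial_1P=O(\rho^{(d-1)/2})$, while $\partial_iP=O(V_{d-1})$ for $2\le i\le n-1$. Consequently,
\[
(x'\pm\nabla m)\cdot\nabla_{x'}P=O(V_d),\qquad \zeta\cdot\nabla_{x'}P=O(V_{d+\sigma}).
\]
Using this for $P=V$ and $P=W_a-V$, we find
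\begin{align*}
N\cdot\nabla W_a&=(-x'\mp\nabla m)\cdot\nabla V\pm(\nabla m\cdot\nabla V+2zS)+O(V_{a+\sigma})\\
&=-x'\cdot\nabla V+\rho S+O(V_{a+\sigma})\\
&=-V/\gamma-\tfrac13LV+O(V_{a+\sigma}).
\end{align*}
The right side is $O(V_a)$, so dividing by $|N|$ changes it only by $O(V_{a+2})$. Together with \eqref{W0}, this proves \eqref{W2}.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{sec:upper}

We may assume that $j=1$, $\mu=1$, and $\|u\|_{L^\infty(\Omega_{R_0})}=1$. Let $\omega=\alpha+\sigma/2$ and $\overline W=W_\alpha-W_\omega$. In $\cN_{\delta_0}^+$ we have $0<V_\omega\le V_\alpha$, so \eqref{lambda} gives
\[
L(V_\alpha-V_\omega)=\lambda_\alpha(V_\alpha-V_\omega)-(\lambda_\omega-\lambda_\alpha)V_\omega\le-\frac\sigma2V_\omega.
\]
The errors in \eqref{W1} and \eqref{W2} are $O(V_{\alpha+\sigma})=O(\rho^{\sigma/4}V_\omega)$. Hence, for a small $\delta$ independent of $\varepsilon$,
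\[
\Delta\overline W\le0\ \text{ and }\ \tfrac12V_\alpha\le\overline W\le2V_\alpha\quad\text{in }\overline{\cN_\delta^+},\qquad \overline W+\gamma\partial_\nu\overline W\ge0\quad\text{on }\Gamma_\pm\cap\overline{\cN_\delta^+}.
\]

Both $u$ and $\overline W$ vanish on $\{x_1=0\}$. We claim that $|u|\le Cx_1$ on the part of $\partial\cN_\delta^+$ where $\rho=\delta$. This is clear if $x_1^2\ge\delta/2$. Otherwise, decrease $x_1$ to $0$, keeping $x_2,\dots,x_{n-1}$ and the relative height $(x_n+\varepsilon/2-f_-)/h$ fixed. This path has length at most $Cx_1$ and stays in $\{\delta/2\le\rho\le\delta\}$, where $|\nabla u|\le C$ by Theorem \ref{thmA}. The claim follows.

Lemma \ref{comparison}, applied to $\pm u-C\overline W$, now gives $|u|\le CV_\alpha$ in $\cN_\delta^+$. Since $u$ is odd in $x_1$, and $|u|\le1$ where $\rho\ge\delta$, we conclude that
\[
|u|\le C\rho^{\alpha/2}\quad\text{in }\Omega_{R_0}.
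\]
Theorem \ref{thmA} turns this into \eqref{upper}. \qed

\section{Proof of Theorem \ref{thmD}}\label{sec:lower}

Take $\mu=1$, so that $\gamma>1$ and $0<\alpha<1$. Section \ref{sec:barrier} applies with $f_\pm=\pm(1-\sqrt{1-|x'|^2})$ and $R_0=\sigma=1/2$. Again let $\omega=\alpha+\sigma/2$.

\smallskip
\textbf{Step 1.}
Problem \eqref{global} has at most one solution, because a solution with $\varphi=0$ satisfies
\[
\int_{\widetilde\Omega}|\nabla u|^2+\frac1\gamma\sum_{j=1}^2\int_{\partial D_j}(u-U_j)^2=0.
\]
By symmetry, $u$ is therefore odd in $x_1$ and $U_1=U_2=0$. It is smooth up to the boundary. On the two unit spheres $\nu_1=-x_1$, so
\begin{equation}\label{x1}
x_1+\gamma\partial_\nu x_1=(1-\gamma)x_1\le0\quad\text{where }x_1\ge0.
\end{equation}
Lemma \ref{comparison} gives $u\ge x_1$ in $\widetilde\Omega\cap\{x_1>0\}$.

\smallskip
\textbf{Step 2.}
Let
\[
\underline V=V_\alpha+V_\omega-2\gamma\varepsilon^{\alpha/2}V_0,\qquad \underline W=W_\alpha+W_\omega-2\gamma\varepsilon^{\alpha/2}W_0.
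\]
In $\cN_{\delta_0}^+$, the first identity in \eqref{lambda} gives $|\lambda_\alpha|V_\alpha\le(\varepsilon/\rho)^{\alpha/2}V_\alpha=\varepsilon^{\alpha/2}V_0$. Using the rest of \eqref{lambda} and $V_\omega\le V_\alpha$, we get
\[
L\underline V=\lambda_\alpha(V_\alpha+V_\omega)+(\lambda_\omega-\lambda_\alpha)V_\omega-2\gamma\varepsilon^{\alpha/2}\lambda_0V_0\ge\frac\sigma2V_\omega+2\varepsilon^{\alpha/2}V_0.
\]
Since $\varepsilon^{\alpha/2}V_\sigma\le V_{\alpha+\sigma}$, all the errors in \eqref{W0}--\eqref{W2} for $\underline W$ are $O(V_{\alpha+\sigma})=O(\rho^{\sigma/4}V_\omega)$. Hence, for a small $\delta$ independent of $\varepsilon$, we have $\underline W+\gamma\partial_\nu\underline W\le0$ on $\Gamma_\pm\cap\overline{\cN_\delta^+}$, and
\[
\Delta\underline W\ge0,\qquad \big(1-2\gamma(\varepsilon/\rho)^{\alpha/2}\big)V_\alpha\le\underline W\le3V_\alpha\qquad\text{in }\overline{\cN_\delta^+}.
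\]
Where $\rho=\delta$, Step 1 gives $\underline W\le Cx_1\le Cu$. On $\{x_1=0\}$ both functions vanish. By Lemma \ref{comparison}, $\underline W\le Cu$ in $\overline{\cN_\delta^+}$.

\smallskip
\textbf{Step 3.}
Let $\theta=(4\gamma)^{2/\alpha}>1$, and suppose that $\theta\varepsilon\le\delta$. Where $\rho=\theta\varepsilon$ and $x_1\ge0$, Step 2 gives $Cu\ge V_\alpha/2$, and so
\begin{equation}\label{last}
u\ge\frac1C\,\varepsilon^{\frac{\alpha-1}2}x_1.
\end{equation}
By \eqref{x1} and Lemma \ref{comparison}, this inequality holds throughout $\cN_{\theta\varepsilon}^+$. If instead $\theta\varepsilon>\delta$, then \eqref{last} already follows from Step 1. In both cases \eqref{last} holds near the origin for $x_1>0$. Since $u(0)=0$, we obtain $\partial_1u(0)\ge\varepsilon^{(\alpha-1)/2}/C$. \qed

\begin{thebibliography}{99}

\bibitem{AKL} H. Ammari, H. Kang, and M. Lim, \emph{Gradient estimates for solutions to the conductivity problem}, Math. Ann. \textbf{332} (2005), 277--286.

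\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

\bibitem{BLY1} E. S. Bao, Y. Y. Li, and B. Yin, \emph{Gradient estimates for the perfect conductivity problem}, Arch. Ration. Mech. Anal. \textbf{193} (2009), 195--226.

\bibitem{BLY2} E. S. Bao, Y. Y. Li, and B. Yin, \emph{Gradient estimates for the perfect and insulated conductivity problems with multiple inclusions}, Comm. Partial Differential Equations \textbf{35} (2010), 1982--2006.

\bibitem{BBI} I. Birindelli, A. Briani, and H. Ishii, \emph{Test function approach to fully nonlinear equations in thin domains}, arXiv:2404.19577.

\bibitem{Chen} S. Chen, \emph{The maximum principle and optimal gradient estimates of solutions to the insulated conductivity problem}, arXiv:2611.06016.

\bibitem{DiF} G. Di Fazio, \emph{$L^p$ estimates for divergence form elliptic equations with discontinuous coefficients}, Boll. Un. Mat. Ital. A (7) \textbf{10} (1996), 409--420.

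\bibitem{DLZ} H. Dong, H. Li, and Y. Zhao, \emph{Optimal gradient estimates for conductivity problems with imperfect low-conductivity interfaces}, arXiv:2510.10615.

\bibitem{DLY} H. Dong, Y. Y. Li, and Z. Yang, \emph{Optimal gradient estimates of solutions to the insulated conductivity problem in dimension greater than two}, arXiv:2110.11313.

\bibitem{DY} H. Dong and Z. Yang, \emph{Recent developments on elliptic equations from composites}, arXiv:2604.03584.

\bibitem{DYZp} H. Dong, Z. Yang, and H. Zhu, \emph{The insulated conductivity problem with $p$-Laplacian}, arXiv:2304.08472.

\bibitem{DYZ} H. Dong, Z. Yang, and H. Zhu, \emph{Gradient estimates for the conductivity problem with imperfect bonding interfaces}, arXiv:2409.05652.

\bibitem{DYZ2} H. Dong, Z. Yang, and H. Zhu, \emph{The conductivity problem with imperfect bonding interfaces and finite internal conductivities}, arXiv:2610.05708.

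\bibitem{DYZ3} H. Dong, Z. Yang, and H. Zhu, \emph{Optimal blow-up rate for the conductivity problem with imperfect bonding interfaces}, arXiv:2612.24813.

\bibitem{E} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{111} (1989), 359--375.

\bibitem{FJKL} S. Fukushima, Y.-G. Ji, H. Kang, and X. Li, \emph{Finiteness of the stress in presence of closely located inclusions with imperfect bonding}, Math. Ann. \textbf{391} (2025).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Lie} G. M. Lieberman, \emph{Oblique derivative problems for elliptic equations}, World Scientific, Hackensack, NJ, 2013.

\bibitem{Ma} L. Ma, \emph{A simple proof for the insulated conductivity problem and application to flat boundaries}, arXiv:2604.17314.

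\bibitem{W} B. Weinkove, \emph{The insulated conductivity problem, effective gradient estimates and the maximum principle}, arXiv:2103.14143.

\end{thebibliography}

\end{document}
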